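\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\hp}{\hat\partial}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Exact Kerr-Schild Equations in Higher-derivative Double Field Theory and the Heterotic Classical Double Copy\par}
\vskip 1cm
{\bf Abstract}
\end{center}

The generalized Kerr-Schild ansatz (GKSA) linearizes two-derivative Double Field Theory (DFT), but its four-derivative action and single copy have been computed only to first order in the perturbation parameter $\kappa$. We determine the dependence on $\kappa$ at every order in $\alpha'$. In a suitable frame, which always exists locally, the $\alpha'^p$ terms of the action and field equations of any theory in the flux formulation have degree at most $p+1$ in $\kappa$. The background, the dilaton and the gauge group are arbitrary. For geodesic null vectors in flat space this gives the four-derivative heterotic equations in closed form. The single copy takes the form of Maxwell equations in a medium to all orders. At order $\alpha'$ it is chiral: one Maxwell field couples to the curvature and the other is uncorrected, exactly in $\kappa$. We also construct a family of solutions to all orders in $\alpha'$ that contains both the fundamental string and the two-dimensional black hole.

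\newpage
\tableofcontents

\section{Introduction}

Double Field Theory (DFT) \cite{DFT} describes the massless sector of string theory in variables on which T-duality acts linearly. The metric and the Kalb-Ramond field combine into a generalized metric or frame, and the heterotic gauge fields are included by enlarging the duality group from $O(D,D)$ to $O(D,D+n)$ \cite{HetDFT}. In the flux formulation \cite{flux} the Lagrangian is a polynomial in the generalized fluxes and their flat derivatives. This remains true for the four-derivative corrections \cite{MN} and for the infinite towers generated by the generalized Bergshoeff-de Roo identification \cite{gbdr} (see \cite{boot} for recent developments). The $\alpha'^3\zeta(3)$ terms do not fit in this formulation \cite{HW}, but they have recently been written in terms of the generalized metric \cite{HMP}.

The generalized Kerr-Schild ansatz (GKSA) of Lee \cite{KL} deforms a background generalized metric with a pair of null vectors of opposite chirality,
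\begin{equation}
\mathcal{H}_{MN}=H_{MN}+\kappa\varphi\,(K_M\bar K_N+\bar K_MK_N)\,. \label{GKSAH}
\end{equation}
It linearizes the two-derivative equations, also in the heterotic case \cite{CL}, and it extends the classical double copy \cite{MOW} to a pair of Maxwell fields.

Lescano and Rodr\'iguez \cite{LR} carried the ansatz to four derivatives. They obtained the action, the Lorentz gauge fixing and the single copy to first order in $\kappa$, with the gauge field unperturbed. Their single copy assumes a vanishing three-form and a constant dilaton. Its correction is proportional to the background Riemann tensor, so it vanishes in flat space, where the first effect is of order $\kappa^2$. Later work treated gauge field perturbations at two derivatives \cite{LRoy}, and linearized the $\alpha'$-corrected Killing spinor equations under additional constraints \cite{Rod}. To our knowledge, the exact dependence of the corrected field equations on $\kappa$ has not been determined.

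Our main result is that, in the frames defined in Section \ref{adm},
\begin{equation}
\deg_\kappa\big(\text{action and field equations at order }\alpha'^p\big)\le p+1\,. \label{main}
\end{equation}
The case $p=0$ is the known linearization. For $p=1$ the bound is attained, and it says that second-order perturbation theory is exact. We use this to find the complete four-derivative equations on flat space, (\ref{flat1}) and (\ref{flat2}), and the two single copies, (\ref{sc1}) and (\ref{sc2}). Only one of the single copies is corrected. The equation of \cite{LR} is recovered from their sum on a curved background. A refinement of the counting behind (\ref{main}) gives the all-order solutions (\ref{family}), and this last argument also covers the $\zeta(3)$ action of \cite{HMP}.

The proof of (\ref{main}) adapts the boost weight of general relativity \cite{align} to the double Lorentz group. Its closest precedent is the termination of the ordinary Kerr-Schild expansion in Lovelock gravity \cite{EK}. The conservation laws used for the single copy are of Noether-Komar type, as in \cite{Noether,EOP}.

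Section \ref{Sugra} fixes our supergravity conventions, and Section \ref{GKS} sets up the counting of powers of $\kappa$. In Section \ref{HDFT} we prove (\ref{main}) and give the four-derivative equations. Section \ref{Het} contains the exact parametrization and the all-order solutions. The double copy is discussed in Section \ref{CDC}, and we conclude in Section \ref{Con}. The explicit variations are collected in Appendix \ref{App}.

\section{Higher-derivative heterotic supergravity}\label{Sugra}

\subsection{Action and equations of motion}

We use mostly plus signature and a vielbein $\bar e_{\bar a}$. The torsionful connection and its curvature are
\begin{equation}
\Omega^{(-)}_{\mu\bar a\bar b}=g(\nabla_\mu\bar e_{\bar a},\bar e_{\bar b})-\tfrac12H_{\mu\bar a\bar b}\,,\qquad
R^{(-)}_{\mu\nu\bar a\bar b}=2\partial_{[\mu}\Omega^{(-)}_{\nu]\bar a\bar b}+O(\Omega^2)\,.
\end{equation}
We combine the Yang-Mills field and $\Omega^{(-)}$ into one connection $C_\mu$ with curvature $G_{\mu\nu}$. Its Lie algebra carries the invariant form
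\begin{equation}
k(X,Y)=\tfrac12X^iY_i-\tfrac{\alpha'}{4}\,X\cdot Y\,,\qquad X\cdot Y\equiv X^{\bar a\bar b}Y_{\bar a\bar b}\,. \label{kform}
\end{equation}
To first order in $\alpha'$ the action is \cite{BdR}
\begin{equation}
S=\int\sqrt{-g}\,e^{-2\phi}\Big(R+4(\partial\phi)^2-\tfrac1{12}H^2-\tfrac12k(G_{\mu\nu},G^{\mu\nu})\Big)\,, \label{sugra}
\end{equation}
where $H_{\mu\nu\rho}=3\partial_{[\mu}b_{\nu\rho]}-6k(C_{[\mu},\partial_\nu C_{\rho]})-2k(C_\mu,[C_\nu,C_\rho])$, so that $dH=-k(G\wedge G)$.

For a two-form $T$ and $s=0,\pm1$ we define
\begin{equation}
(\Div_sT)_\nu=e^{2\phi}\nabla^\mu(e^{-2\phi}T_{\mu\nu})+\tfrac s2H_{\nu\rho\sigma}T^{\rho\sigma}\,,
\end{equation}
with a gauge covariant derivative if $T$ is charged. Besides the dilaton equation, the equations of motion are
\begin{align}
R_{\mu\nu}+2\nabla_\mu\nabla_\nu\phi-\tfrac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}&=k(G_{\mu\rho},G_\nu{}^\rho)\,,\label{eqg}\\
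\nabla^\rho(e^{-2\phi}H_{\rho\mu\nu})&=0\,,\label{eqb}\\
\Div_+G&=0\,.\label{eqC}
\end{align}
Here we have used the lemma of Bergshoeff and de Roo \cite{BdR}: the variation of (\ref{sugra}) with respect to $\Omega^{(-)}$ is $\alpha'$ times a combination of the leading equations and their derivatives. Thus $\Omega^{(-)}$ can be held fixed when the action is varied, and the Lorentz part of (\ref{eqC}) follows from the other equations up to $O(\alpha')$.

\subsection{Perturbing the background}

Let $l$ and $\bar l$ be null with respect to a background metric $g_o$. In the absence of gauge fields the ansatz reads
\begin{equation}
\tilde g_{\mu\nu}+b_{\mu\nu}=g_{o\mu\nu}+b_{o\mu\nu}-\frac{2h_{\mu\nu}}{1+\operatorname{tr}h}\,,\qquad h_{\mu\nu}=\tfrac12\kappa\varphi\,l_\mu\bar l_\nu\,, \label{gb}
\end{equation}
and the inverse metric is $\tilde g^{\mu\nu}=g_o^{\mu\nu}+2h^{(\mu\nu)}$. The tilde marks the metric that appears in DFT. It differs from $g$ by the redefinition given in Section \ref{redef}.

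\section{Double Field Theory and the generalized Kerr-Schild ansatz}\label{GKS}

\subsection{Generalized flux formulation}

We solve the strong constraint in the standard way. A double vector $V=v+\nu+s$ consists of a vector, a one-form and a gauge parameter, and we write $\partial_V=v^\mu\partial_\mu$. For $W=w+\omega+t$ the invariant metric is $\ip VW=\frac12(\nu(w)+\omega(v))+k(s,t)$. We use it to identify upper and lower indices. The generalized Lie derivative $[V,W]$ satisfies
\begin{equation}
\begin{aligned}
{}[V,fW]&=f[V,W]+(\partial_Vf)W\,,\\
\ip{[fV,W]}{Z}&=f\ip{[V,W]}{Z}-(\partial_Wf)\ip VZ+(\partial_Zf)\ip VW\,,
\end{aligned}\label{Leib}
\end{equation}
and $[\theta,W]=-\iota_wd\theta$ for a one-form $\theta$.

A generalized frame $\cE_A=(\cE_a,\cE_{\bar a})$ obeys $\ip{\cE_A}{\cE_B}=\operatorname{diag}(-\eta_{ab},\eta_{\bar a\bar b})$, where the barred index includes the $n$ gauge directions. Lower-case indices are always raised with $\eta^{ab}$ and $\eta^{\bar a\bar b}$. We write $V_A=\ip V{\cE_A}$, denote by $e_A$ the vector part of $\cE_A$, and set $\cD_A=e_A^\mu\partial_\mu$. The fluxes are
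\begin{equation}
\cF_{ABC}=\ip{[\cE_A,\cE_B]}{\cE_C}\,,\qquad \cF_A=\dv e_A\equiv e^{2d}\partial_\mu(e^{-2d}e_A^\mu)\,,
\end{equation}
and $\cF_{ABC}$ is totally antisymmetric. The two-derivative Lagrangian is
\begin{equation}
\cR=-2\cD_a\cF^a-\cF_a\cF^a+\tfrac16\cF_{abc}\cF^{abc}-\tfrac12\cF_{\bar abc}\cF^{\bar abc}\,. \label{Ricci}
\end{equation}

\subsection{The ansatz and admissible frames}\label{adm}

Let $E_A$ be a background frame with fluxes $F_{ABC}$ and $F_A$. Let $K=l^aE_a$ and $\bar K=\bar l^{\bar a}E_{\bar a}$ be null and nowhere vanishing on the open set considered. The frame version of (\ref{GKSAH}) is
\begin{equation}
\cE_A=UE_A\,,\qquad UV=V+\tfrac12\kappa\varphi\big(\ip{\bar K}VK-\ip KV\bar K\big)\,. \label{GKSA}
\end{equation}
Since $(U-1)^2=0$, the map $U$ is orthogonal and its inverse is obtained by $\kappa\to-\kappa$. We allow $\bar K$ to have gauge components, in which case the gauge field is perturbed as in \cite{CL}. We impose the generalized geodesic condition in the form
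\begin{equation}
[K,\bar K]\in\operatorname{span}(K,\bar K)\,. \label{geo}
\end{equation}
This is weaker than the condition $[K,\bar K]=0$ of \cite{KL,LR}.

No condition is placed on the dilaton. We compute $F_A$ with the exact dilaton $d$, and degrees in $\kappa$ always refer to the explicit $\kappa$ of (\ref{GKSA}) at fixed $d$. An expansion $d=d_o+\kappa f$ can be substituted at the end. The background need not solve any field equation.

Let $\nabla^o$ be the derivative that acts on the components of a tensor in the frame $E_A$, so that $\nabla^oE_A=0$. We call the frame \emph{admissible} if
\begin{equation}
\nabla^o_VK\propto K\,,\qquad\nabla^o_V\bar K\propto\bar K\qquad\text{for }V=K,\bar K\,. \label{admissible}
\end{equation}
Admissible frames always exist locally, because a double Lorentz rotation can make $l^a$ and $\bar l^{\bar a}$ constant. In flat space with $n=0$, condition (\ref{geo}) reads $l\cdot\partial\bar l\propto\bar l$ and $\bar l\cdot\partial l\propto l$. The Cartesian frame is then admissible if $l$ and $\bar l$ are also geodesic, as they are in the ordinary Kerr-Schild ansatz.

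Let $\nabla$ be the analogous derivative for the exact frame, so that the frame components of $\nabla T$ are $\cD_AT_{B\cdots}$. It is given by
\begin{equation}
\nabla_V=\nabla^o_V-\Theta_V\,,\qquad\Theta_V=(\nabla^o_VU)U^{-1}\,, \label{nabla}
\end{equation}
where $\Theta_V$ acts on every index. We regard the fluxes of each frame as the components of a tensor in that frame. Applying (\ref{Leib}) to $\cE_A=UE_A$ gives, for any orthogonal $U$,
\begin{equation}
\begin{aligned}
\cF(V_1,V_2,V_3)&=F(V_1,V_2,V_3)+\sum_{\rm cyclic}\ip{\Theta_{V_1}V_2}{V_3}\,,\\
\cF(V)&=F(V)+\operatorname{tr}(W\mapsto\Theta_WV)\,.
\end{aligned}\label{fluxU}
\end{equation}

\subsection{Counting powers of $\kappa$}\label{count}

Complete $K$ to a basis $(K,N,m_i)$ of the unbarred background subspace, with $N$ null, $\ip KN=1$, and the $m_i$ orthogonal to both. Choose $(\bar K,\bar N,\bar m_i)$ in the same way. We assign the weights
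\begin{equation}
K,\bar K:\ -1\,,\qquad m_i,\bar m_i:\ 0\,,\qquad N,\bar N:\ +1\,,\qquad\kappa:\ +2\,,
\end{equation}
and weight zero to all $\kappa$-independent functions. A tensor has weight at most $w$ if every term of its expansion in this basis and in $\kappa$ does. Weights add in tensor products. Contractions do not raise them, since the metric only pairs opposite weights. We need four facts.

\medskip
\noindent(i) \emph{The maps $U^{\pm1}$ and the exact chiral projectors have weight at most $0$.} For $U^{\pm1}$ this is read off from (\ref{GKSA}). The exact projectors are the background ones conjugated by $U$.

\medskip
\noindent(ii) \emph{An antisymmetrized product of basis vectors has weight between $-2$ and $2$.} Indeed, there are only two basis vectors of each nonzero weight.

\medskip
\noindent(iii) \emph{The derivative $\nabla$ raises the weight by at most $1$, and so does $\nabla_V$ for any $\kappa$-independent $V$.} Consider first $\nabla^o_V$. The vector $\nabla^o_VK$ is unbarred and orthogonal to $K$, so it has weight at most $0$. The same bound holds for $\nabla^o_V\bar K$. The derivatives of the other basis vectors have weight at most $1$. Hence $\nabla^o_V$ raises the weight by at most $1$.

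For $V=K,\bar K$, condition (\ref{admissible}) says that $\nabla^o_V$ preserves $\operatorname{span}(K,\bar K)$, and therefore also its orthogonal complement. These two derivatives do not raise the weight at all. Now $\nabla^oT$ is a sum of the derivatives of $T$ along the basis vectors, each multiplied by the dual basis vector. The only dual vectors of positive weight are $N$ and $\bar N$, and they multiply $\nabla^o_KT$ and $\nabla^o_{\bar K}T$. So $\nabla^o$ raises the weight by at most $1$. By (i), both $\Theta$ and $\Theta_V$ then have weight at most $1$, and the claim follows from (\ref{nabla}).

\medskip
\noindent(iv) \emph{The exact fluxes have weight at most $1$.} By (\ref{fluxU}) it suffices to check the background fluxes. For the vector $F_A$ there is nothing to prove. The weight $2$ terms of $F_{ABC}$ have coefficients $F(K,\bar K,V)$ with $V=m_i$ or $\bar m_i$. From (\ref{Leib}),
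\begin{equation}
F(K,\bar K,V)=\ip{[K,\bar K]}V-\ip{\nabla^o_K\bar K-\nabla^o_{\bar K}K}V-\ip{\nabla^o_VK}{\bar K}\,.
\end{equation}
The three terms vanish by (\ref{geo}), by (\ref{admissible}) and by chirality, respectively.

\medskip
Let us call \emph{flux polynomial with $q$ derivatives} any tensor built from $\cF_{ABC}$, $\cF_A$ and $\cD_A$, each counted as one derivative, and contracted with the chiral projectors. We have shown that
\begin{equation}
\text{a flux polynomial with $q$ derivatives has weight at most $q$.} \label{weight}
\end{equation}

\section{Higher-derivative Double Field Theory}\label{HDFT}

\subsection{Action principle}

We consider any action of the form
\begin{equation}
S=\int e^{-2d}\sum_{p\ge0}\alpha'^pL_p\,,\qquad L_0=\cR\,, \label{action}
\end{equation}
where $L_p$ is a scalar flux polynomial with $2p+2$ derivatives. This includes the biparametric theory of \cite{MN} and its extensions \cite{gbdr}. By (\ref{weight}), $L_p$ has weight at most $2p+2$. The weight of a scalar is twice its degree in $\kappa$, so $L_p$ has degree at most $p+1$. In particular, in an admissible frame the expansion of the four-derivative Lagrangian begun in \cite{LR} stops at the next term.

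When the Cartesian frame of flat space is admissible, $\nabla^o$ is the ordinary derivative. The counting then applies to any duality invariant polynomial in the generalized metric, its derivatives and those of $d$. For example, the eight-derivative $\zeta(3)$ Lagrangian of \cite{HMP} has degree at most four. Since it begins at quartic order in the fields, for constant $d$ it reduces exactly to $t_8t_8R^4$ evaluated on the linearized curvature.

\subsection{Equations of motion}\label{eom}

Every variation of the frame is a sum of variations of the form
\begin{equation}
\delta\cE_A=V_AW-W_AV\,, \label{var}
\end{equation}
with $V$ of compact support. We define the antisymmetric tensor $\cG=\sum_p\alpha'^p\cG_p$ by $\delta S=\int e^{-2d}\,\cG(V,W)$, so the frame equation is $\cG=0$. Each $\cG_p$ is a flux polynomial with $2p+2$ derivatives. The bound (\ref{weight}) alone would allow a term $\kappa^{p+2}K\wedge\bar K$ in $\cG_p$. We now show that it is absent.

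Define
\begin{equation}
J^V_{AB}=\ip{[V,\cE_A]}{\cE_B}=V^C\cF_{CAB}-\cD_AV_B+\cD_BV_A\,.
\end{equation}
If $\delta\cE_A=\lambda_A{}^B\cE_B$, then (\ref{Leib}) gives $\delta\cF_{ABC}=3\cD_{[A}\lambda_{BC]}+3\lambda_{[A}{}^D\cF_{BC]D}$. Substituting $\lambda_{AB}=2V_{[A}W_{B]}$, the three building blocks vary as
\begin{equation}
\begin{aligned}
\delta\cF_{ABC}&=3V_{[A}J^W_{BC]}-3W_{[A}J^V_{BC]}\,,\\
\delta\cF_A&=V_A\dv w-W_A\dv v+(\nabla_WV-\nabla_VW)_A\,,\\
\delta\cD_A&=V_A\partial_W-W_A\partial_V\,.
\end{aligned}\label{blocks}
\end{equation}
Take $V$ and $W$ independent of $\kappa$, so that they have weight at most $1$. By (\ref{Leib}), the tensor $J^W$ equals its background value plus $\Theta_W$. The background value contributes to $\delta\cF_{ABC}$ a $\kappa$-independent antisymmetric tensor, which has weight at most $2$ by (ii). The term with $\Theta_W$ has weight at most $1+1$. The same applies to $J^V$, so $\delta\cF_{ABC}$ has weight at most $2$. By (iii), $\delta\cF_A$ has weight at most $2$, and $\delta\cD_A$ raises the weight by at most $2$.

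Each varied block therefore exceeds the bound for the unvaried block by at most one unit. Since every term of $\delta L_p$ contains one varied block, $\delta L_p$ has weight at most $2p+3$. The weight of a scalar is even, so $\delta L_p$ has degree at most $p+1$. As $V$ and $W$ are arbitrary, the coefficients of all higher powers of $\kappa$ in $\cG_p$ vanish. The dilaton equation is a scalar flux polynomial, and (\ref{weight}) applies to it directly. This proves our main result.

\begin{quote}
\emph{Let $K$ and $\bar K$ satisfy (\ref{geo}), and impose (\ref{GKSA}) in an admissible frame. For any action (\ref{action}), any background, any gauge group and any dilaton, the order $\alpha'^p$ terms of the Lagrangian, of the dilaton equation and of the frame equations $\cG(E_A,E_B)$ are polynomials in $\kappa$ of degree at most $p+1$.}
\end{quote}

The proof bounds each term of $\delta L_p$ separately. The result therefore also holds when some flux components are kept fixed in the variation.

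It is important to use the background components of $\cG$. At two derivatives, Lorentz invariance makes $\cG_0$ vanish on pairs of vectors of the same exact chirality. It follows that
\begin{equation}
\cG_0(\cE_a,\cE_{\bar a})=\cG_0(E_a,E_{\bar a})+\tfrac14\kappa^2\varphi^2\,l_a\bar l_{\bar a}\,\cG_0(K,\bar K)\,. \label{mixed}
\end{equation}
The scalar $\cG_0(K,\bar K)$ has weight at most $0$, so it does not depend on $\kappa$. At fixed $d$, the quadratic term of the generalized Ricci tensor, which was left unreduced in \cite{LR,Rod}, is thus proportional to one component of the background equation.

Equation (\ref{mixed}) also shows that $\cG_0(E_a,E_{\bar a})=0$ implies $\cG_0=0$. The mixed components remain sufficient at order $\alpha'$, because the deformed Lorentz symmetry expresses the equal-chirality components of $\cG_1$ linearly in terms of $\cG_0$.

\subsection{Exact four-derivative equations}\label{flat}

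We now take the heterotic theory with $n=0$ on a flat background, with $l$ and $\bar l$ geodesic, and use the Cartesian frame. By (ii) and (iv) the components $\cF_{ABC}$ are at most linear in $\kappa$, so their linearized values are exact:
\begin{equation}
\cF_{abc}=0\,,\qquad\cF_{\bar abc}=\partial_bh_{c\bar a}-\partial_ch_{b\bar a}\,,\qquad
\Omega_{a\bar b\bar c}\equiv\cF_{a\bar b\bar c}=\partial_{\bar c}h_{a\bar b}-\partial_{\bar b}h_{a\bar c}\,. \label{flatflux}
\end{equation}
We identify flat and Cartesian indices and define
\begin{equation}
\sR_{\mu\nu}=\partial_\mu\Omega_\nu-\partial_\nu\Omega_\mu\,,\qquad
\hp_\mu=\partial_\mu-2\partial_\mu d\,,\qquad
\tilde h_{\mu\nu}=h_{\mu\nu}-\tfrac{\alpha'}8\,\Omega_\mu\cdot\Omega_\nu\,,
\end{equation}
with the two barred indices of $\Omega_\mu$ and $\sR_{\mu\nu}$ suppressed.

By the Bergshoeff-de Roo lemma we may vary the action at fixed $\Omega_a$. The $\alpha'$ terms are then at least quadratic in $\Omega_a$, and hence in $\kappa$. By Section \ref{eom} they are at most quadratic in $\kappa$. It is therefore enough to compute their lowest order, which we do in Appendix \ref{App}. The frame equation is
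\begin{multline}
\hp^\rho\partial_\rho h_{\mu\nu}-\partial_\mu\hp^\rho h_{\rho\nu}-\partial_\nu\hp^\rho h_{\mu\rho}+2\partial_\mu\partial_\nu d\\
=-\frac{\alpha'}4\Big[\hp^\rho(\Omega_\rho\cdot\partial_\nu\Omega_\mu)+\sR_\mu{}^\rho\cdot\partial_\nu\Omega_\rho-2\,\Omega_\mu\cdot\Omega^\rho\,\partial_\rho\partial_\nu d\Big]\,, \label{flat1}
\end{multline}
and the dilaton equation is
\begin{equation}
4\Box d-4(\partial d)^2-2\hp^\mu\hp^\nu\tilde h_{\mu\nu}+4\tilde h^{\mu\nu}\partial_\mu\partial_\nu d+\frac{\alpha'}8\,\sR_{\mu\nu}\cdot\sR^{\mu\nu}=0\,. \label{flat2}
\end{equation}
These are the complete equations to first order in $\alpha'$, with no approximation in $\kappa$. For constant $d$, only cubic vertices, of the kind studied in \cite{HZ}, contribute to the corrections.

The quadratic terms do not vanish in general. For the four-dimensional Schwarzschild metric we have $h=-(M/r)\,l\otimes l$ with $l=dt+dr$ and $d$ constant, and $M$ plays the role of $\kappa$. Then $\Omega_\mu\cdot\Omega_\nu=-2M^2r^{-4}l_\mu l_\nu$ and $\sR_{\mu\nu}\cdot\sR^{\mu\nu}=48M^2r^{-6}$. Using $\partial^\mu\partial^\nu(fl_\mu l_\nu)=r^{-2}(r^2f)''$, the left side of (\ref{flat2}) equals $3\alpha'M^2/r^6$. So the bound (\ref{main}) is attained at $p=1$. The same computation shows that this solution must be corrected, in agreement with \cite{CMP}.

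\subsection{Generalized Green-Schwarz transformations}

At order $\alpha'$ the double Lorentz transformations are deformed \cite{MN}, and they do not preserve the form (\ref{GKSA}). In \cite{LR,Rod} they were required to respect the ansatz, which led to further constraints. We do not need those constraints. We impose the ansatz in one frame, and a solution in that frame determines a whole gauge orbit of solutions. The price is that the frame becomes part of the ansatz: two admissible frames give, in general, configurations that differ physically at order $\alpha'$. The bound (\ref{main}) holds for each of them.

\section{Heterotic parametrization}\label{Het}

\subsection{Parametrization and gauge fixing}

In this section $n=0$. The frame and dilaton are parametrized by
\begin{equation}
\cE_a=e_a-(\tilde g+b)(e_a,\cdot)\,,\qquad\cE_{\bar a}=\bar e_{\bar a}+(\tilde g-b)(\bar e_{\bar a},\cdot)\,,\qquad e^{-2d}=\sqrt{-g}\,e^{-2\phi}\,, \label{param}
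\end{equation}
and $\cF_{a\bar b\bar c}=e_a^\mu\Omega^{(-)}_{\mu\bar b\bar c}$ at leading order in $\alpha'$. Suppose that both background vielbeins equal $e_o$; otherwise one composes with the $\kappa$-independent rotation between them. In matrix notation, (\ref{GKSA}) gives
\begin{equation}
e=(1+h)e_o\,,\qquad\bar e=(1+h^T)e_o\,,\qquad(1+h)(\tilde g+b-b_o)=(1-h)g_o\,.
\end{equation}
Since $h^2=(\operatorname{tr}h)h$, the last relation is (\ref{gb}). Using also $h^Th=0$, we find
\begin{equation}
\bar e=\mathcal{M}e\,,\qquad\mathcal{M}=1+h^T-\frac{h}{1+\operatorname{tr}h}\,.
\end{equation}
The matrix $\mathcal M$ is a Lorentz transformation because $e$ and $\bar e$ are vielbeins of the same metric. In the heterotic theory the unbarred Lorentz symmetry is undeformed, so we can apply $\mathcal M$ to set $e=\bar e$ without changing $\tilde g$, $b$ or $d$. This extends the gauge fixing of \cite{LR} to all orders in $\kappa$.

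\subsection{Field redefinitions}\label{redef}

The metric of (\ref{sugra}) is read off from the vector part of the extended frame (\ref{ext}),
\begin{equation}
g^{\mu\nu}=\tilde g^{\mu\nu}-\tfrac{\alpha'}4\,\Omega^a\cdot\Omega^b\,e_a^\mu e_b^\nu\,,
\end{equation}
while $b$ and $d$ are unchanged. In the setting of Section \ref{flat}, rescale $l$ so that $\bar l\cdot\partial l=0$, and write $h=l\otimes\chi$ with $\chi=\frac12\kappa\varphi\bar l$. Then $\Omega_a=-l_a\,d\chi-dl_a\wedge\chi$. The second term drops out of $\Omega_a\cdot\Omega_b$, because $\chi^2=0$, $\chi\cdot\partial l=0$ and $\iota_\chi d\chi\propto\bar l$. Hence, exactly in $\kappa$,
\begin{equation}
g^{\mu\nu}=\eta^{\mu\nu}+2l^{(\mu}\chi^{\nu)}-\tfrac{\alpha'}4\,(d\chi\cdot d\chi)\,l^\mu l^\nu\,. \label{gphys}
\end{equation}

\subsection{Solutions to all orders in $\alpha'$}\label{sol}

Take the background $2\,du\,dv+dx^idx^i$ in its Cartesian frame, with $d=0$ and $h=(Z-1)\,du\otimes dv$. Up to a constant shift of $b$, this is
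\begin{equation}
d\tilde s^2=\frac{2\,du\,dv}Z+dx^idx^i\,,\qquad b=\frac{du\wedge dv}Z\,,\qquad Z=\psi(x)+m\,uv\,,\qquad\Delta\psi=0\,, \label{family}
\end{equation}
where $m$ is a constant and $\Delta=\partial_i\partial_i$. We add to the Lagrangian a constant $\Lambda$, which represents a central charge deficit and is treated as a parameter independent of $\alpha'$.

Here we can allow a wider class of theories than (\ref{action}). Let $L_p$ be any duality invariant polynomial in the frame, its derivatives and those of $d$, with $2p+2$ derivatives and with flat indices contracted by the projectors. We assume invariance under local double Lorentz transformations and under gauge transformations of $b$. Both may be deformed by local terms of higher order in $\alpha'$, provided that $d$ is inert and that closed one-forms act trivially. These assumptions hold for the towers of \cite{gbdr}. They also hold for the action of \cite{HMP} through order $\alpha'^3$, in the scheme where the dilaton transformation is undeformed.

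The field equations are sums of monomials in $h_{a\bar a}$ and its derivatives, with barred and unbarred indices contracted separately. Consider a monomial with $j_1$ factors coming from $m\,uv$ and $j_2$ factors coming from $\psi-1$, whose dependence on the null coordinates is $u^{p_u}v^{p_v}$. Let $s$ be the number of its derivatives that are either an unbarred $\partial_u$ or a barred $\partial_v$. With all free indices down, let $w$ be the number of free indices $u$ minus the number of free indices $v$. Let $\bar w$ be the number of free $\bar v$ minus the number of free $\bar u$.

Each factor of $h$ carries the indices $u\bar v$, and each contraction along the null directions pairs $u$ with $v$ or $\bar u$ with $\bar v$. There are in total $j_1-p_v$ derivatives $\partial_v$ and $j_1-p_u$ derivatives $\partial_u$. Therefore
\begin{equation}
w=j_2+s+p_v\,,\qquad\bar w=j_2+s+p_u\,. \label{ww}
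\end{equation}

For the dilaton equation $w=\bar w=0$, so $j_2=p_u=p_v=0$ and $j_1=p+1$. The equation is purely algebraic,
\begin{equation}
\Lambda=2m+\sum_{p\ge1}c_p\,\alpha'^pm^{p+1}\,, \label{Lambda}
\end{equation}
where the numbers $c_p$ depend only on the theory.

For $\cG(E_A,E_B)$, antisymmetry gives $w,\bar w\le1$. By (\ref{ww}), components with $w<0$ or $\bar w<0$ vanish. Any other component with a transverse index has $w=0$ or $\bar w=0$, and hence $j_2=0$. No transverse derivative is then available to carry that index, and the component vanishes. Only $\cG_{uv}$, $\cG_{\bar u\bar v}$ and $\cG_{u\bar v}$ remain. The function $\psi$ can appear only in $\cG_{u\bar v}$, with $j_2=1$, through constant multiples of $\Delta^q(\psi-1)$. For harmonic $\psi$ only $q=0$ survives, so at each point the equations are the same as for constant $\psi$. It suffices to treat that case.

We need one identity for configurations that depend only on $u$ and $v$, with the $x^i$ taken periodic. A gauge transformation of $b$ with parameter $\theta=\theta_udu+\theta_vdv$ depends only on $d\theta$. Invariance gives $\int B\,d\theta=0$ for all $\theta$ of compact support, where $B$ is $e^{-2d}\cG(du,dv)$ plus higher-order terms linear in $\cG$ and its derivatives. So $B$ is constant on every such configuration. It is also local, and it vanishes in flat space. Cutting off $h$ away from any given point shows that $B=0$.

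Now suppose that $\cG_0,\dots,\cG_{p-1}$ vanish on (\ref{family}) with constant $\psi$. The order $\alpha'^p$ parts of the Lorentz Noether identities and of $B=0$ give
\begin{equation}
\cG_p(\cE_u,\cE_v)=\cG_p(\cE_{\bar u},\cE_{\bar v})=\cG_p(du,dv)=0\,.
\end{equation}
Since $\cG_{v\bar u}=0$, the first two quantities are the background components $uv$ and $\bar u\bar v$ of $\cG_p$. By (\ref{param}) we have $2\,du=E_{\bar v}-E_v$ and $2\,dv=E_{\bar u}-E_u$, so the third condition removes the component $u\bar v$. Thus $\cG_p=0$, and by induction we obtain the following statement.

\begin{quote}
\emph{In every theory of this class, (\ref{family}) solves all the field equations to all orders in $\alpha'$, for any harmonic $\psi$, provided that $m$ obeys (\ref{Lambda}).}
\end{quote}

For $m=0$ this is the fundamental string, whose exactness was shown in \cite{HT}. For constant $\psi$ it is the two-dimensional black hole \cite{BH}, for which a scheme without corrections was found in \cite{Ts}. In general it is a two-dimensional black hole whose mass parameter varies harmonically over the transverse space. We are not aware of an earlier all-order result for this family.

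In the heterotic theory $\Omega_u\cdot\Omega_u=-2m^2v^2$ and $\sR_{\mu\nu}\cdot\sR^{\mu\nu}=4m^2$. Adding $\Lambda$ to the left side of (\ref{flat2}) gives $c_1=\frac12$, and (\ref{gphys}) gives
\begin{equation}
ds^2=\frac{2\,du\,dv}Z-\frac{\alpha'm^2v^2}{2Z^2}\,du^2+dx^idx^i\,,\qquad e^{-2\phi}=Z\,.
\end{equation}
As a check, $4(\partial\phi)^2\to2m+\frac12\alpha'm^2=\Lambda$ for $uv\to\infty$, as required for a linear dilaton vacuum.

\section{Classical Double Copy}\label{CDC}

\subsection{Maxwell equations to all orders}

Let $X$ be a $\kappa$-independent double vector with vector part $\xi$. Assume that it is a symmetry of the configuration, so that $[X,\cE_A]=0$ and $\dv\xi=0$. In (\ref{var}) we choose $W=X$ and take $V$ to be a one-form $\theta$. Then $J^X=0$ and $J^\theta_{AB}=-\frac12d\theta(e_A,e_B)$, and (\ref{blocks}) becomes
\begin{equation}
\delta\cF_{ABC}=\tfrac32X_{[A}(d\theta)_{BC]}\,,\qquad\delta\cF_A=\partial_X\theta_A\,,\qquad\delta\cD_A=\theta_A\partial_X\,. \label{KK}
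\end{equation}
The fluxes and their flat derivatives are annihilated by $\partial_X$. Hence $\delta\cD_A$ does not contribute to $\delta S$, and the contribution of $\delta\cF_A$ integrates to zero. Let $e^{-2d}\Pi^{ABC}$ be the variational derivative of (\ref{action}) with respect to $\cF_{ABC}$, at fixed $\cF_A$ and $\cD_A$. Integrating by parts, we obtain the off-shell identity
\begin{equation}
\cG(dx^\nu,X)=e^{2d}\partial_\mu\big(e^{-2d}Q^{\mu\nu}\big)\,,\qquad Q^{\mu\nu}=-3\,\Pi^{ABC}X_A\,e_B^\mu e_C^\nu\,. \label{Gauss}
\end{equation}

At order $\alpha'^p$, $\Pi$ is an antisymmetric flux polynomial with $2p+1$ derivatives. By (\ref{weight}) and (ii), a term $\kappa^j$ in it requires $2j-2\le2p+1$. Contracting with $X$ and taking vector parts introduces no further $\kappa$. Thus \emph{each symmetry gives a Maxwell equation in a medium, $\partial_\mu(e^{-2d}Q^{\mu\nu})=0$, and the order $\alpha'^p$ term of $Q$ has degree at most $p+1$ in $\kappa$.}

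\subsection{Flat backgrounds}

We return to the setting of Section \ref{flat}. Let $h$ and $d$ be invariant along a constant vector $\xi$, and normalize $\xi\cdot l=\xi\cdot\bar l=1$. The two single copies are
\begin{equation}
A_\mu=h_{\mu\nu}\xi^\nu=\tfrac12\kappa\varphi\,l_\mu\,,\qquad\bar A_\nu=\xi^\mu h_{\mu\nu}=\tfrac12\kappa\varphi\,\bar l_\nu\,,
\end{equation}
with field strengths $F$ and $\bar F$. They correspond to the symmetries $X=\xi^{\bar a}E_{\bar a}$ and $X=\xi^aE_a$, respectively. By the bound on the degree, we only need the terms of $Q$ of order $\kappa$ and $\alpha'\kappa^2$. These are computed in Appendix \ref{App}. To first order in $\alpha'$, and exactly in $\kappa$,
\begin{align}
\partial^\mu\big(e^{-2d}F_{\mu\nu}\big)&=0\,,\label{sc1}\\
\partial^\mu\Big[e^{-2d}\Big(\bar F'_{\mu\nu}-\frac{\alpha'}2\,\sR_{\mu\nu}{}^{\rho\sigma}\bar F_{\rho\sigma}\Big)\Big]&=0\,,\label{sc2}
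\end{align}
where $\bar F'$ is the field strength of $\bar A'_\mu=\bar A_\mu+\frac{\alpha'}4\Omega_\mu\cdot\bar F$. The Kalb-Ramond field and the dilaton are unrestricted. Contracting (\ref{sc1}) with $\xi^\nu$ gives the zeroth copy,
\begin{equation}
\partial^\mu\big(e^{-2d}\partial_\mu\varphi\big)=0\,,
\end{equation}
which is uncorrected at this order in $\alpha'$ for all $\kappa$. As a check, (\ref{sc2}) gives the same equation: since $\xi^\mu\Omega_\mu=-\bar F$, its two corrections contribute $\mp\frac{\alpha'}4\partial_\mu(\bar F\cdot\bar F)$ and cancel.

\subsection{Curved backgrounds}

The asymmetry between the two copies has a covariant form, which holds on any background and even for corrected solutions that leave the ansatz. Let $\xi$ preserve all the fields of (\ref{sugra}), including the vielbein. Following \cite{EOP}, we introduce the momentum map $\mu=\iota_\xi C$, which obeys $\iota_\xi G=-D\mu$. The Bianchi identity shows that $\iota_\xi H+2k(\mu,G)$ is closed. We can therefore define two closed two-forms,
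\begin{equation}
F=-\tfrac12\big(d\xi+\iota_\xi H\big)-k(\mu,G)\,,\qquad\bar F=-\tfrac12\big(d\xi-\iota_\xi H\big)+k(\mu,G)\,, \label{Fcov}
\end{equation}
where the index of $\xi$ is lowered with $g$. For the ansatz (\ref{gb}), with $\xi$ covariantly constant in the background and $\iota_\xi b_o=0$, their potentials at leading order in $\alpha'$ are $A/(1+\operatorname{tr}h)$ and $\bar A/(1+\operatorname{tr}h)$.

For a Killing vector that preserves $\phi$, one has $(\Div_0d\xi)_\nu=-2(R_{\nu\rho}+2\nabla_\nu\nabla_\rho\phi)\xi^\rho$. Equations (\ref{eqg}), (\ref{eqb}) and (\ref{eqC}) then give, in this order,
\begin{equation}
\begin{aligned}
(\Div_0d\xi)_\nu&=-\tfrac12H_{\nu\rho\sigma}(\iota_\xi H)^{\rho\sigma}+2k(G_\nu{}^\rho,D_\rho\mu)\,,\\
(\Div_0\iota_\xi H)_\nu&=-\tfrac12H_{\nu\rho\sigma}(d\xi)^{\rho\sigma}\,,\\
(\Div_+k(\mu,G))_\nu&=-k(G_\nu{}^\rho,D_\rho\mu)\,.
\end{aligned}
\end{equation}
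Hence $\Div_\pm(d\xi\pm\iota_\xi H)=-2\Div_+k(\mu,G)$. In terms of (\ref{Fcov}),
\begin{equation}
\Div_+F=0\,,\qquad\Div_-\bar F=2\Div_0k(\mu,G)\,.
\end{equation}
The Lorentz part of $\mu$ is $\iota_\xi\Omega^{(-)}=\frac12(d\xi-\iota_\xi H)$. Without Yang-Mills fields it equals $-\bar F+O(\alpha')$, and we find
\begin{equation}
\Div_+F=0\,,\qquad\Div_-\bar F=\frac{\alpha'}2\Div_0\big(R^{(-)}\cdot\bar F\big)\,. \label{sccov}
\end{equation}
All the quantities here refer to the full geometry.

If $H=0$, then $F-\bar F=O(\alpha')$. Adding the two equations (\ref{sccov}) for constant dilaton and linearizing in $\kappa$ gives the equation of \cite{LR}, up to the normalization of $\alpha'$. That equation is thus the average of two different ones, and the Chern-Simons term in $H$ is what separates them.

This asymmetry is what the KLT relation \cite{KLT} suggests. The heterotic three-point amplitude is the product of an uncorrected supersymmetric Yang-Mills vertex and a bosonic vertex with an $\alpha'F^3$ term. The field that couples to the curvature is $\bar A$, whose polarization lies in the bosonic sector.

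\section{Conclusions}\label{Con}

The linearity of the two-derivative Kerr-Schild equations is the first case of a general rule: each power of $\alpha'$ allows one more power of $\kappa$. We proved this for every theory in the flux formulation. For the heterotic string it leads to four-derivative equations, a parametrization and a pair of single copies that are exact in $\kappa$. Only one of the single copies is corrected at order $\alpha'$.

The bound is an off-shell statement in admissible frames. It does not imply that a given two-derivative solution stays within the ansatz once it is corrected. The Schwarzschild configuration fails (\ref{flat2}), whereas (\ref{family}) keeps its form to all orders. Our all-order statements concern formal power series in $\alpha'$. It remains open to classify the solutions of (\ref{flat1}) and (\ref{flat2}), and to determine at which order, if any, (\ref{sc1}) is first corrected.

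\appendix

\section{Variation of the four-derivative action}\label{App}

The heterotic correction is obtained by adding the Lorentz generators $T$, with metric $k$, to the barred sector, and evaluating (\ref{Ricci}) on an extended frame \cite{HSZ,gbdr,LR}. To the order needed,
\begin{equation}
\hat\cE_a=\cE_a+\tfrac12S_a{}^b\cE_b+C_a\,,\qquad\hat\cE_{\bar a}=\cE_{\bar a}\,,\qquad\hat\cE_T=T+k(T,C^a)\cE_a\,, \label{ext}
\end{equation}
where $C_a=\Omega_a$ and $S_{ab}=k(C_a,C_b)$. Define
\begin{equation}
Y_{Abc}=k(\cD_AC_{[b},C_{c]})\,,\qquad\hat G_{bc}=2\cD_{[b}C_{c]}+[C_b,C_c]+\cF_{bcd}C^d\,.
\end{equation}
Then (\ref{fluxU}) gives
\begin{equation}
\begin{aligned}
\hat\cF_a&=\cF_a+\tfrac12(\cD_b+\cF_b)S_a{}^b\,,\qquad\hat\cF_{Tbc}=k(T,\hat G_{bc})\,,\\
\hat\cF_{abc}&=\cF_{abc}+\tfrac32S_{[a}{}^d\cF_{bc]d}+3Y_{[abc]}+k([C_a,C_b],C_c)\,,\\
\hat\cF_{\bar abc}&=\cF_{\bar abc}+\tfrac12S_b{}^d\cF_{\bar adc}+\tfrac12S_c{}^d\cF_{\bar abd}+Y_{\bar abc}\,.
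\end{aligned}
\end{equation}
Up to total derivatives,
\begin{align}
L_0&=\cF_a\cF^a+\tfrac16\cF_{abc}\cF^{abc}-\tfrac12\cF_{\bar abc}\cF^{\bar abc}\,,\\
\alpha'L_1&=-S^{ab}\cD_a\cF_b-\cF^{\bar abc}Y_{\bar abc}-\tfrac12k(\hat G_{bc},\hat G^{bc})+\cF^{abc}Y_{abc}\nonumber\\
&\quad+\tfrac12S^{ad}\cF_{abc}\cF_d{}^{bc}-S^{bd}\cF^{\bar a}{}_b{}^c\cF_{\bar adc}+\tfrac13\cF^{abc}k([C_a,C_b],C_c)\,. \label{L1}
\end{align}
We vary at fixed $C_a$ in the setting of Section \ref{flat}, keeping $\delta L_0$ through order $\kappa$ and $\delta L_1$ at order $\kappa^2$. The second line of (\ref{L1}) does not contribute at this order.

\paragraph{Frame equation.} For $\lambda_{a\bar a}=\epsilon_{a\bar a}$ we have
\begin{equation}
\delta\cD_a=\epsilon_a{}^{\bar a}\cD_{\bar a}\,,\qquad\delta\cF_a=(\cD_{\bar a}+\cF_{\bar a})\epsilon_a{}^{\bar a}\,,\qquad\delta\cF_{\bar abc}=2\partial_{[b}\epsilon_{c]\bar a}+O(\kappa)\,,
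\end{equation}
and $\delta\cF_{abc}=O(\kappa)$. After integrating by parts, the coefficient of $\epsilon^{a\bar a}$ in $\delta L_0$ is $-2\cD_{\bar a}\cF_a+2\hp^b\cF_{\bar aba}$. We insert (\ref{flatflux}), $\cD_{\bar a}=\partial_{\bar a}+h^b{}_{\bar a}\partial_b$ and $\cF_a=-2\partial_ad+\hp^{\bar b}h_{a\bar b}$, and use $[\hp_b,\partial_a]=2\partial_a\partial_bd$. The result is twice the left side of (\ref{flat1}).

The first three terms of (\ref{L1}) contribute, respectively,
\begin{equation}
\begin{gathered}
-\hp^b\partial_{\bar a}S_{ab}+4S_a{}^b\partial_b\partial_{\bar a}d\,,\\
\hp^b\big[\partial_{\bar a}S_{ab}-2k(C_b,\partial_{\bar a}C_a)\big]\,,\\
-2k(\sR_a{}^b,\partial_{\bar a}C_b)\,,
\end{gathered}
\end{equation}
and the fourth does not contribute. With (\ref{kform}), their sum is $-2$ times the right side of (\ref{flat1}).

\paragraph{Dilaton equation.} This is the vanishing of (\ref{Ricci}) on the extended frame. To the required order the vector part of $\hat\cE_a$ is $\partial_a+\tilde h_a{}^\mu\partial_\mu$, with $\tilde h=h+\frac12S$. Linearizing the first two terms of (\ref{Ricci}) in $\tilde h$ gives the first four terms of (\ref{flat2}). The last term is $-\frac12k(\sR_{\mu\nu},\sR^{\mu\nu})$.

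\paragraph{Single copies.} Put $\varpi=\frac12d\theta$ in (\ref{KK}), so that $\delta L=-Q^{\mu\nu}\varpi_{\mu\nu}$. Using $k(\sR_{[ab},C_{c]})=2Y_{[abc]}$, the terms we need are
\begin{equation}
\delta L=-\big(\cF^{\bar abc}+Y^{\bar abc}\big)\delta\cF_{\bar abc}-Y^{abc}\delta\cF_{abc}\,,
\end{equation}
with $\delta\cF$ evaluated at $\kappa=0$. Invariance along $\xi$ gives $\xi^\mu Y_{\mu bc}=0$ at this order.

For $X=\xi^{\bar a}E_{\bar a}$ we have $\delta\cF_{\bar abc}=\xi_{\bar a}\varpi_{bc}$ and $\delta\cF_{abc}=0$. Hence $Q=F$, which gives (\ref{sc1}).

For $X=\xi^aE_a$ we have $\delta\cF_{\bar abc}=-2\xi_{[b}\varpi_{c]\bar a}$ and $\delta\cF_{abc}=-3\xi_{[a}\varpi_{bc]}$. Hence
\begin{equation}
Q_{\mu\nu}=\bar F_{\mu\nu}-4Y_{[\mu\nu]\rho}\xi^\rho=\bar F_{\mu\nu}+2\partial_{[\mu}S_{\nu]\rho}\xi^\rho-2k(\sR_{\mu\nu},\xi^\rho C_\rho)\,.
\end{equation}
With $\xi^\rho C_\rho=-\bar F$ and (\ref{kform}), this gives (\ref{sc2}).

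\end{document}
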